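\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theos}{Theorem}[section]
\newtheorem{lemms}{Lemma}[section]
\newtheorem{props}{Proposition}[section]
\newtheorem{defis}{Definition}[section]
\newtheorem{rems}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Small divisors and exponentially small remainders\\ for the density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\def\abstractname{R\'esum\'e}
\begin{abstract}
Soit $V$ un potentiel analytique sur $\R^d$, p\'eriodique ou quasi-p\'eriodique de type diophantien $\tau$. Le d\'eveloppement \`a haute \'energie de la fonction spectrale de $-\Delta+V$, tronqu\'e \`a un rang d'ordre $\sqrt\lambda$, est exact \`a $O(\exp(-c\lambda^{1/(2d+2\tau)}))$ pr\`es. En dimension $d\leq3$ et pour presque tout r\'eseau de p\'eriodes, l'erreur est $O(\exp(-c\sqrt\lambda))$, ce qui est optimal.
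\end{abstract}
\def\abstractname{Abstract}
\begin{abstract}
The spectral function and the integrated density of states of a periodic Schr\"odinger operator on $\R^d$ are known at high energy $\lambda$ up to $O(\lambda^{-\infty})$. We estimate the remainder beyond all orders when the potential is real analytic. Cut at a rank of order $\sqrt\lambda$, the expansion has error $O(\exp(-c\lambda^{1/(2d)}))$. The same holds for quasi-periodic potentials of diophantine type $\tau$, with $d+\tau$ in place of $d$. In dimension $d\leq3$ and for almost every lattice of periods, the error is $O(\exp(-c\sqrt\lambda))$, which is optimal. For rational lattices in the plane, it is $O(\exp(-\lambda^{1/2-\epsilon}))$.
\end{abstract}
\tableofcontents

\section{Introduction}

This article deals with the behaviour at high energy of the operator
$$
H=-\Delta+V(x),\qquad x\in\R^d,
$$
where $V$ is real and periodic or quasi-periodic. The {\it spectral function} $e(\lambda,x)$ is the value at $(x,x)$ of the kernel of the projection $\one_{(-\infty,\lambda]}(H)$. Its mean value in $x$ is the {\it integrated density of states} $N(\lambda)$ (see \cite{Sh}). The heat equation suggests the expansion
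\begin{equation}\label{expansion}
e(\lambda,x)\sim\sum_{j\geq0}a_j(x)\lambda^{d/2-j},\qquad\lambda\to+\infty,
\end{equation}
whose coefficients are multiples of the local heat invariants \cite{HP,KP}.

For periodic potentials on the line, (\ref{expansion}) was proved by Shenk and Shubin \cite{SS}. It is now known on the line for all potentials which are bounded together with their derivatives \cite{GPS}. In higher dimension, perturbation theory meets the {\it small divisors} $|\xi+\theta|^2-|\xi|^2$, where $\theta$ is a frequency of $V$. The first terms of the expansion of $N$ were obtained by Helffer--Mohamed \cite{HM} and Karpeshina \cite{Ka}. Parnovski and Shterenberg then established the whole expansion: for $N$ in the plane \cite{PS09}, for $N$ in every dimension \cite{PS12}, and for $e$ \cite{PS16}. The last two papers also cover almost periodic potentials under conditions on the frequencies. A semiclassical version is due to Ivrii \cite{Iv}.

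These theorems determine $e$ and $N$ modulo $O(\lambda^{-\infty})$ and leave open the actual size of the remainder. The question is most striking when $d$ is even, because the series then terminates. In the plane, for instance,
\begin{equation}\label{plane}
e(\lambda,x)=\frac{\lambda-V(x)}{4\pi}+O(\lambda^{-\infty}),
\end{equation}
so that the band structure is seen only in the remainder. On the line, the gaps of an analytic periodic potential have length $O(e^{-c\sqrt\lambda})$ \cite{Tr}, and this indicates the best accuracy one can hope for. For $d\geq2$, we know of no earlier general bound better than $O(\lambda^{-\infty})$, even for trigonometric polynomials.

We prove that, for analytic potentials, {\bf the remainder is exponentially small in a power of $\lambda$ in every dimension}, the power being given by the {\bf diophantine type} of the frequencies (theorem \ref{main2}). In dimensions two and three, we obtain the {\bf optimal bound} $e^{-c\sqrt\lambda}$ for almost every lattice of periods (theorem \ref{main3}). The proofs use neither a gauge transform nor the results just quoted.

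\section{Quasi-periodic Schr\"odinger operators}

Let $\omega=(\omega_1,\ldots,\omega_\nu)$ be a family of vectors which span $\R^d$, and let $\Omega=\max|\omega_i|$. For $n\in\Z^\nu$, we write $n\omega=\sum n_i\omega_i$ and $|n|=\sum|n_i|$. Throughout,
\begin{equation}\label{potential}
V(x)=\sum_{n\in\Z^\nu}v_ne^{i\langle n\omega,x\rangle},\qquad v_{-n}=\overline{v_n},\qquad\sum_n|v_n|e^{2\sigma|n|}\leq M,
\end{equation}
with $\sigma>0$ and $M\geq1$. The case $\nu=d$ is that of an arbitrary real analytic periodic potential, and $\omega$ is then a basis of the dual lattice.

For $\xi\in\R^d$, put $\xi_n=\xi+n\omega$. On combinations of the waves $e^{i\langle\xi_n,x\rangle}$, the operator $H$ acts as
$$
(H(\xi)u)_n=|\xi_n|^2u_n+(v*u)_n,\qquad u\in\ell^2(\Z^\nu).
$$
We also write $v$ for the convolution operator, and $\|\cdot\|$ for the norm of $\ell^2$. If $B\subset\Z^\nu$, then $H_B(\xi)$ is the compression of $H(\xi)$ to $\ell^2(B)$ and $R_B=(H_B(\xi)-z)^{-1}$. The index $B$ is dropped when $B=\Z^\nu$. The operators $H_B(\xi)$ are self-adjoint, with spectrum in $[-M,\infty)$.

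The energy $\lambda$ is always large, and we set
$$
\rho=\sqrt\lambda,\qquad\Lambda=\{n\in\Z^\nu:\ |n\omega|\leq\rho/2\},\qquad p=\lfloor d/2\rfloor .
$$
The letters $C,c$ stand for positive constants which do not depend on $\lambda$, $x$, $\xi$ or $z$.

\section{Heat invariants and Gevrey asymptotics}

A {\it path} with $q\geq0$ steps is a sequence $\gamma=(n_0,\ldots,n_q)$ in $\Z^\nu$ with $n_0=0$. Let $\Sigma_q$ be the simplex $\{s_i\geq0,\ s_0+\cdots+s_q=1\}$, with its measure of total mass $1/q!$. We define $|\gamma|=\sum|n_i-n_{i-1}|$ and
$$
w_\gamma(x)=e^{i\langle n_q\omega,x\rangle}\prod_{i=1}^qv_{n_i-n_{i-1}},\qquad
Q_\gamma(s)=\sum_is_i|n_i\omega|^2-\Big|\sum_is_i\,n_i\omega\Big|^2 .
$$
If $\sum^{(q)}$ denotes a sum over paths with $q$ steps, then
\begin{equation}\label{paths}
0\leq Q_\gamma\leq\max_i|n_i\omega|^2\leq\Omega^2|\gamma|^2,\qquad\sum\nolimits^{(q)}|w_\gamma|e^{2\sigma|\gamma|}\leq M^q .
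\end{equation}
Let $0\in B\subset\Z^\nu$. Iterating Duhamel's formula and computing the Gaussian integral in $\xi$, we find
\begin{equation}\label{heat}
\begin{split}
\Theta_B(t,x)&:=(2\pi)^{-d}\int_{\R^d}\sum_{n\in B}e^{i\langle n\omega,x\rangle}\big(e^{-tH_B(\xi)}\delta_0\big)_n\,d\xi\\
&=(4\pi t)^{-d/2}\sum_{q\geq0}(-t)^q\sum\nolimits^{(q)}_{\gamma\subset B}w_\gamma(x)\int_{\Sigma_q}e^{-tQ_\gamma(s)}ds .
\end{split}
\end{equation}
Everything converges absolutely and is bounded by $(4\pi t)^{-d/2}e^{Mt}$. For $B=\Z^\nu$, this is the Duhamel series of the heat kernel $e^{-tH}(x,x)$. Hence the positive measure $\mu_x=de(\cdot,x)$, which is carried by $[-M,\infty)$, satisfies
\begin{equation}\label{weyl}
\int e^{-tE}d\mu_x(E)=\Theta(t,x),\qquad e(\lambda,x)\leq C\lambda^{d/2}\quad(\lambda\geq1).
\end{equation}
Expanding the exponentials in (\ref{heat}) leads to the coefficients
$$
h^B_j(x)=(-1)^j\sum_{q\leq j}\sum\nolimits^{(q)}_{\gamma\subset B}w_\gamma(x)\int_{\Sigma_q}\frac{Q_\gamma^{j-q}}{(j-q)!}\,ds,\qquad
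a_j^B=\frac{(4\pi)^{-d/2}\,h_j^B}{\Gamma(d/2-j+1)} .
$$
For $B=\Z^\nu$, we get the local heat invariants $h_0=1$, $h_1=-V,\ldots$ and the coefficients $a_j$ of (\ref{expansion}). When $d$ is even, $a_j=0$ for $j>d/2$.

\begin{defis}
Let $C_0=M+\Omega^2/\sigma^2$ and $\kappa=(8C_0)^{-1/2}$. The {\bf remainder} is
$$
\cE(\lambda,x)=e(\lambda,x)-\sum_{0\leq j\leq\kappa\sqrt\lambda}a_j(x)\lambda^{d/2-j}.
$$
\end{defis}

A path $\gamma$ contributes to (\ref{expansion}) a series in $1/\lambda$ whose radius of convergence is at least $c|\gamma|^{-2}$, and its weight decreases geometrically with $|\gamma|$. Such pieces add up to a Gevrey series. This way of obtaining Gevrey bounds is used by Tougeron \cite{To} and by Braaksma and Stolovitch \cite{BS}.

\begin{lemms}\label{coeff}
We have $|a_j|\leq CC_0^j(2j)!$. For $\lambda$ large, $j!\,|h_j^\Lambda|\leq(\lambda/3)^j$ and
$$
\sum_{j\geq0}a_j^\Lambda\lambda^{-j}=\sum_{j\leq\kappa\rho}a_j\lambda^{-j}+O(e^{-c\rho}).
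$$
\end{lemms}
\begin{proof}
By the reflection formula, $|a_j^B|\leq Cj!\,|h_j^B|$, and the same holds for differences. From (\ref{paths}), we have $Q_\gamma^k\leq(\Omega/\sigma)^{2k}(2k)!\,e^{\sigma|\gamma|}$. Therefore
$$
j!\,|h_j|\leq\sum_{q\leq j}\binom jqM^q(\Omega/\sigma)^{2j-2q}(2j)!=C_0^j(2j)! .
$$
A path which leaves $\Lambda$ has $|\gamma|\geq\rho/(2\Omega)$, and only half of the exponential weight in (\ref{paths}) has been used. So $j!\,|h_j-h_j^\Lambda|\leq C_0^j(2j)!\,e^{-c\rho}$. For a path in $\Lambda$, we have $Q_\gamma\leq\lambda/4$, whence $j!\,|h^\Lambda_j|\leq(M+\lambda/4)^j\leq(\lambda/3)^j$.

The last bound takes care of the terms with $j>\kappa\rho$. For the others, we note that the sequence $C_0^j(2j)!\lambda^{-j}$ is at least halved at each step as long as $j\leq\kappa\rho$.
\end{proof}

\begin{rems}
Let $s\geq1$. A bound $\cE=O(\exp(-c\lambda^{1/(2s)}))$ implies that (\ref{expansion}) is an asymptotic expansion of {\bf Gevrey order} $2s$ in $1/\lambda$ on the positive axis. That is, for all $J\geq0$ and $\lambda\geq1$,
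$$
\Big|e(\lambda,x)-\sum_{j<J}a_j(x)\lambda^{d/2-j}\Big|\leq C^{J+1}(2J)!^{\,s}\lambda^{d/2-J}.
$$
Indeed, $\exp(-c\lambda^{1/(2s)})\leq C^J(2J)!^s\lambda^{-J}$, and by lemma \ref{coeff} each term of rank between $J$ and $\kappa\rho$ is at most $C^{J+1}(2J)!\lambda^{d/2-J}$.
\end{rems}

\section{Main results}

We begin with a criterion. It says that resonances do not affect the expansion unless they allow the momentum to travel over a distance comparable to $\sqrt\lambda$.

\begin{defis}
Let $L>0$. A pair $(\xi,z)\in\R^d\times\C$ is {\bf admissible} if $\lambda/2\leq|z|\leq2\lambda$ and $\dist(z,[-M,\infty))\geq e^{-L}$. There is {\bf confinement of order $L$} at the energy $\lambda$ if, for all admissible pairs,
$$
\|\one_{\Z^\nu\setminus\Lambda}(H(\xi)-z)^{-1}\delta_0\|\leq e^{-L}.
$$
\end{defis}

\begin{theos}\label{main1}
Let $V$ satisfy (\ref{potential}). There are $C,c>0$ such that, if $\lambda,L\geq C$ and there is confinement of order $L$ at the energy $\lambda$, then
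$$
\sup_x|\cE(\lambda,x)|\leq\lambda^C\big(e^{-cL}+e^{-c\sqrt\lambda}\big).
$$
\end{theos}

\begin{defis}
The family $\omega$ has {\bf diophantine type} $\tau\geq0$ if there is $c>0$ such that, for all $K\geq1$ and all $n_1,\ldots,n_d\in\Z^\nu$ with $|n_i|\leq K$, the determinant $\det(n_1\omega,\ldots,n_d\omega)$ is either zero or at least $cK^{-\tau}$ in modulus.
\end{defis}

In the periodic case, $\tau=0$. Families with algebraic coordinates have finite type, by Liouville's inequality. So does almost every family, by the Borel--Cantelli lemma, since the determinants are integer polynomials of degree $d$ in $\omega$.

\begin{theos}\label{main2}
Let $d\geq1$, let $V$ satisfy (\ref{potential}) and let $\omega$ have diophantine type $\tau$. Then there is $c>0$ such that, uniformly in $x$,
$$
\cE(\lambda,x)=O\big(\exp(-c\lambda^{\frac1{2(d+\tau)}})\big).
$$
In particular, $\cE=O(\exp(-c\lambda^{1/(2d)}))$ for every real analytic periodic potential.
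\end{theos}

In low dimension, we reach the exponent $1/2$.

\begin{theos}\label{main3}
Let $\nu=d$ and fix coefficients $(v_n)$ as in (\ref{potential}).
\begin{enumerate}
\item[(i)] Let $d\leq3$. For Lebesgue almost every basis $\omega$ of $\R^d$, there is $c>0$ such that, uniformly in $x$,
$$
\cE(\lambda,x)=O\big(e^{-c\sqrt\lambda}\big).
$$
\item[(ii)] Let $d=2$ and assume that $n\mapsto|n\omega|^2$ is proportional to a form with integer coefficients, as it is for the square and hexagonal lattices. Then, for every $\epsilon>0$ and uniformly in $x$,
$$
e(\lambda,x)=\frac{\lambda-V(x)}{4\pi}+O\big(\exp(-\lambda^{1/2-\epsilon})\big).
$$
\end{enumerate}
\end{theos}

Taking mean values in $x$ gives the same statements for $N(\lambda)$. Even for $N$, the exponent $1/2$ cannot be improved. Let $\overline\cE(\lambda)$ be the mean value of $\cE(\lambda,x)$.

\begin{props}\label{optimal}
Let $\nu=d\geq1$ and $V(x)=\sum_{m\in\Z}e^{-|m|}e^{im\langle\omega_1,x\rangle}$. For every basis $\omega$, there is $C$ such that $|\overline\cE(\lambda)|\geq e^{-C\sqrt\lambda}$ along a sequence $\lambda\to+\infty$.
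\end{props}

\begin{rems}
The exceptional set in theorem \ref{main3} (i) may depend on $(v_n)$. We do not know whether it is empty, nor whether (i) holds for $d\geq4$. We do not claim that the exponent of theorem \ref{main2} is optimal, except for periodic potentials on the line.
\end{rems}

Theorems \ref{main2} and \ref{main3} are obtained by checking confinement. Theorem \ref{main1} is proved in the last section.

\section{Proof of theorem \ref{main2}}

Let $(\xi,z)$ be admissible, let $E=\Re z$ and let $u=(H(\xi)-z)^{-1}\delta_0$. The set of {\it resonant} sites is
$$
\cR=\{n\in\Z^\nu:\ \big||\xi_n|^2-z\big|\leq4M\}.
$$
If it is not empty, then $\lambda/3\leq E\leq2\lambda$, and the points $\xi_n$, $n\in\cR$, lie within $C/\rho$ of the sphere of radius $\sqrt E$. The equation satisfied by $u$ gives
\begin{equation}\label{nonres}
|u_n|\leq\frac1{4M}(|v|*|u|)_n\qquad\text{if }n\notin\cR\cup\{0\}.
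\end{equation}
A {\it $K$-chain} is a finite sequence of sites in which consecutive terms satisfy $|n-n'|\leq K$. It is {\it long} if its endpoints satisfy $|n\omega-n'\omega|>\rho/4$. For a long chain in $\cR$, the unit vectors $\xi_n/|\xi_n|$ at the two endpoints are more than $1/6$ apart.

\subsection{Confinement in the absence of long chains}

\begin{lemms}\label{decay}
Let $S\neq\emptyset$, $s>0$ and $w\in\ell^2$. Assume that $|w|\leq b*|w|$ outside $S$, where $b\geq0$ and $\sum b_ne^{s|n|}\leq1/2$. Then $\|e^{s\dist(\cdot,S)}w\|\leq2\|w\|$.
\end{lemms}
\begin{proof}
Let $\phi=\min(\dist(\cdot,S),t)$. This function is bounded and $1$-Lipschitz, so
$$
e^{s\phi}|w|\leq|w|+(be^{s|\cdot|})*(e^{s\phi}|w|).
$$
Apply Young's inequality and let $t\to\infty$.
\end{proof}

\begin{lemms}\label{cut}
Let $K$ be large, with $\Omega K\leq\rho/40$, and let $L=\sigma K/8$. Assume that for every admissible pair there are a set $S$ without long $K$-chains and a sequence $b\geq0$ such that $\sum b_ne^{\sigma|n|}\leq1/2$ and
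\begin{equation}\label{sub}
|u_n|\leq(b*|u|)_n\qquad\text{if }n\notin S\text{ and }|n|>K .
\end{equation}
Then there is confinement of order $L$.
\end{lemms}
\begin{proof}
Let $S_0=S\cup\{|n|\leq K\}$, and let $A$ be the set of sites joined to $0$ by a $K$-chain in $S_0$. Let $X=\{n:\dist(n,A)\leq K/2\}$, and let $Y$ be its complement. A site of $A$ either has $|n|\leq K$, or is joined by a $K$-chain in $S$ to a site with $|n|\leq2K$. Hence $|n\omega|\leq\rho/4+3\Omega K$ on $X$, and $X\subset\Lambda$.

Suppose that one of two sites $n,m$ lies in $X$ and the other in $Y$. Every point of $A$ is at distance more than $K/2$ from $Y$, and every point of $S_0\setminus A$ is at distance more than $K/2$ from $X$. Thus $|n-m|+\dist(m,S_0)\geq K/2$. Since $0\in X$, lemma \ref{decay} gives
$$
\|(H(\xi)-z)\one_Yu\|=\|[v,\one_Y]u\|\leq Me^{-\sigma K/2}\|e^{\sigma\dist(\cdot,S_0)}u\|\leq2Me^{-4L}\|u\| .
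$$
The resolvent has norm at most $e^L$, so $\|\one_Yu\|\leq2Me^{-2L}\leq e^{-L}$.
\end{proof}

\subsection{Chains of resonant sites}

Bounds on chains of resonant sites are familiar from Bourgain's work \cite{Bo}. To get a good exponent, we borrow two ideas from Nekhoroshev theory. Resonances are weighted by volumes, as in P\"oschel \cite{Po}. A long drift has to cross a resonance of low order, as in Bounemoura--Marco \cite{BM}.

\begin{lemms}\label{chain}
If $\omega$ has diophantine type $\tau$, there is $c_1>0$ such that $\cR$ contains no long $K$-chain for $K=c_1\rho^{1/(d+\tau)}$.
\end{lemms}
\begin{proof}
The directions of the vectors $n\omega$ are dense. By compactness, there is a finite set of such vectors $\theta$ with the property that any two unit vectors at distance at least $1/6$ are strictly separated by one of the hyperplanes $\theta^\perp$. A long chain therefore has a site with $|\langle\theta,\xi_n\rangle|\leq CK$ for one of these $\theta$. Let $y_0,y_1,\ldots$ be the momenta along a $K$-chain in $\cR$ which starts at this site. We shall prove that
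\begin{equation}\label{diam}
|y_i-y_0|\leq CK^{d+\tau},
\end{equation}
with $C$ independent of $c_1$. Applied to the two halves of the long chain, this is a contradiction when $c_1$ is small.

Let $W_i$ be the span of $\theta,y_1-y_0,\ldots,y_i-y_{i-1}$, and let $j$ be its dimension. It has a basis made of $\theta$ and of the steps at which the dimension increased. Let $\Pi_j$ be the $j$-dimensional volume of this basis. Completing the basis with some of the vectors $\omega_k$, we see that
$$
cK^{-\tau}\leq\Pi_j\leq CK^{j-1}.
$$
Write $P_W$ for the orthogonal projection on $W$. If $y,y'$ are momenta of resonant sites and $y-y'\in W$, then their projections on $W^\perp$ agree, so that
\begin{equation}\label{proj}
\big||P_Wy|^2-|P_Wy'|^2\big|\leq8M .
\end{equation}

We claim that $\Pi_j|P_{W_i}y_i|\leq CK^j$. For $j=1$, this follows from the choice of $y_0$ and (\ref{proj}). Assume that it holds at a point $y$ of the chain, for a space $W$ of dimension $j$, and that the next step $\delta$ enlarges $W$ to $W'$. Put $\delta'=\delta-P_W\delta$, so that $\Pi_{j+1}=\Pi_j|\delta'|$. Both $y$ and $y+\delta$ are resonant, hence $|\langle y,\delta\rangle|\leq CK^2$ and
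$$
|\langle y,\delta'\rangle|\leq CK^2+CK|P_Wy| .
$$
Therefore
$$
\Pi_{j+1}|P_{W'}y|\leq\Pi_j\big(|\delta'|\,|P_Wy|+|\langle y,\delta'\rangle|\big)\leq CK^{j+1}.
$$
By (\ref{proj}), a bound of the same form holds at all later points until the space grows again. This happens at most $d-1$ times, and the claim is proved.

It follows that $|P_{W_i}y_i|\leq CK^{d+\tau}$. Since $y_i-y_0\in W_i$, the same bound holds for $P_{W_i}y_0$ by (\ref{proj}). This gives (\ref{diam}).
\end{proof}

\subsection{End of the proof}
Decrease $c_1$ so that $\Omega K\leq\rho/40$. By (\ref{nonres}) and lemma \ref{chain}, lemma \ref{cut} applies with $S=\cR$ and $b=|v|/(4M)$. There is thus confinement of order $c\rho^{1/(d+\tau)}$, and theorem \ref{main2} follows from theorem \ref{main1}.\qed

\section{Proof of theorem \ref{main3} and of its optimality}

In this section $\nu=d$, so that $|n\omega|$ is comparable to $|n|$. As in the multiscale analysis of Fr\"ohlich and Spencer \cite{FS}, we replace $\cR$ by a much smaller set, defined through the eigenvalues of finite boxes.

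\subsection{Singular sites}

Let $D_0=\lceil\log^2\rho\rceil$ and $D_{j+1}=D_j^{d+2}$. Put $D=D_{d+1}$, which is bounded by a power of $\log\rho$. Let $B(n,r)=\{m:|m-n|\leq r\}$. A site $n\in\cR$ is {\it singular} if one of the operators $H_{B(n,D_j)}(\xi)$, $1\leq j\leq d+1$, has an eigenvalue within $\rho^{-27}$ of $E$.

\begin{lemms}\label{singular}
Let $\lambda$ be large, let $K\geq D$ and let $S$ be the set of singular sites. Then (\ref{sub}) holds for a sequence $b\geq0$ with $\sum b_ne^{\sigma|n|}\leq1/2$.
\end{lemms}
\begin{proof}
By (\ref{nonres}), we only have to consider a site $n\in\cR\setminus S$ with $|n|>K$.

We first find a wide annulus around $n$ without resonant sites. Let $W_j$ be the span of the vectors $(m-n)\omega$ with $m\in\cR\cap B(n,D_j)$. These spaces increase, so $W_j=W_{j+1}$ for some $0\leq j\leq d$. The space $W_j$ has a basis of lattice vectors $\theta$ with $|\theta|\leq CD_j$ and $|\langle\xi_n,\theta\rangle|\leq CD_j^2$. The volume of this basis is at least $c$, so the vectors of the dual basis have length at most $CD_j^{d-1}$. Hence $|P_{W_j}\xi_n|\leq CD_j^{d+1}$. Put $r=D_{j+1}$ and $B=B(n,r)$. By (\ref{proj}), every $m\in\cR\cap B$ satisfies
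$$
|m-n|\leq CD_j^{d+1}\leq r/4 .
$$

Let $g$ be the row of index $n$ of $R_B$, extended by zero. As $n$ is not singular, $\|g\|\leq\rho^{27}$. Outside $B(n,r/4)$, we have $|g|\leq(4M)^{-1}|v|*|g|$. Lemma \ref{decay} with $s=2\sigma$ gives
$$
|g_m|\leq2\rho^{27}e^{\sigma r/2}e^{-2\sigma|m-n|}.
$$
Since $0\notin B$, we have $u_n=-\sum_{m\in B,\,m'\notin B}g_mv_{m-m'}u_{m'}$. Consequently
$$
|u_n|\leq2M\rho^{27}\sum_{|m'-n|>r}e^{-3\sigma|m'-n|/2}|u_{m'}| .
$$
We may thus take
$$
b_m=\frac{|v_m|}{4M}+2M\rho^{27}e^{-3\sigma|m|/2}\one_{|m|>D_0}.
$$
The first term contributes at most $1/4$ to $\sum b_me^{\sigma|m|}$. The contribution of the second tends to $0$, by the choice of $D_0$.
\end{proof}

By lemma \ref{cut} and theorem \ref{main1}, it remains to exclude long $K$-chains of singular sites. We need $K=c\rho$ for (i), and $K=\rho^{1-3\epsilon}$ with $\epsilon>0$ arbitrarily small for (ii).

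\subsection{Almost every lattice in dimension $d\leq3$}

The case $d=1$ is contained in theorem \ref{main2}, so let $d=2$ or $3$. Take $K=\rho/(40\Omega)$. A long $K$-chain contains five sites whose momenta are at mutual distances at least $\rho/40$. Indeed, for $0\leq i\leq4$, take the first site whose momentum is at distance at least $i\rho/20$ from the initial one. Five singular sites impose five conditions on the $d+1\leq4$ parameters $(\xi,E)$. We show that this forces the lattice to be exceptional.

Let $G(k)=|k\omega|^2$ for $k\in\R^d$, and let $G(\cdot,\cdot)$ be the associated bilinear form. If $\xi=k\omega$, the diagonal entries $|\xi_n|^2$ are the numbers $G(k+n)$. The map $\omega\mapsto G$ is a submersion, so it is enough to treat almost every $G$ in a compact set $\mathcal G$ of positive definite forms.

Let $r$ be a large integer. A {\it configuration} consists of the following data, for $1\leq i\leq5$:
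\begin{itemize}
\item a site $n_i$ with $|n_i|\leq Cr$,
\item a box $B_i$ centred at $n_i$, of integer radius at most $\sqrt r$,
\item an integer $l_i$ between $1$ and $\#B_i$.
\end{itemize}
There are $O(r^{25})$ configurations. Let $E_i(G,k)$ be the $l_i$-th eigenvalue of $H_{B_i}(k\omega)$, in increasing order. Call $(G,k,E)\in\mathcal G\times[0,1]^d\times[r^2/3,3r^2]$ {\it bad} for the configuration if, for all $i\neq j$,
$$
|G(k+n_i)-E|\leq4M,\qquad G(n_i-n_j)\geq(r/40)^2,\qquad|E_i(G,k)-E|\leq r^{-27}.
$$
After a translation of the sites, a long $K$-chain of singular sites yields a bad triple with $r=\lfloor\rho\rfloor$.

\begin{lemms}\label{measure}
For each configuration, the forms $G$ which occur in a bad triple make up a set of measure at most $Cr^{-27}$.
\end{lemms}
\begin{proof}
We use the variables $y=(G,\zeta,t)$, where $\zeta=k/r$ and $t=E/r^2$. They range over a bounded set. Put $x_i=\zeta+n_i/r$ and
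$$
\Psi_i(y)=r^{-2}E_i(G,r\zeta)-t,\qquad\Psi^0_i(y)=G(x_i)-t .
$$
Then $\Psi_i-\Psi_i^0$ is the $l_i$-th eigenvalue of the Hermitian matrix
$$
\operatorname{diag}\big(2G(x_i,m/r)+G(m/r)\big)+r^{-2}v,\qquad m\in B_i-n_i .
$$
This defines $\Psi$ for all $y$. By the min-max principle, $\Psi-\Psi^0$ has Lipschitz constant $O(r^{-1/2})$ on bounded sets.

The differential of $\Psi^0$ sends $(\dot G,\dot\zeta,\dot t)$ to the values at $x_1,\ldots,x_5$ of
$$
x\mapsto\dot G(x)+2G(x,\dot\zeta)-\dot t,
$$
which is an arbitrary polynomial of degree at most two. This differential is onto $\R^5$ when the $x_i$ are distinct points of the ellipsoid $G=t$. Indeed, no three of them are collinear. So, if four of them are grouped in two pairs, a product of two affine functions vanishes at these four points and not at the fifth.

At a bad point, the $x_i$ are uniformly separated and lie within $O(r^{-2})$ of the ellipsoid. By compactness, a $5\times5$ minor of $d\Psi^0$ is at least $c$ in modulus there. Hence, for $r$ large, on a cube of fixed size centred at a bad point, $\Psi$ is uniformly bi-Lipschitz in five of the coordinates when the others are fixed.

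Let $Y$ be the $r^{-27}$-neighbourhood of the set of bad points. It is covered by a bounded number of such cubes, and $|\Psi|\leq Cr^{-27}$ on it. By Fubini's theorem, $Y$ has measure at most $Cr^{-27\cdot5}$. On the other hand, if $G$ occurs in a bad triple, the section of $Y$ over $G$ has measure at least $cr^{-27(d+1)}$. Since $d+1\leq4$, the lemma follows.
\end{proof}

Summing over the configurations, we exclude a set of measure $O(r^{-2})$ for each $r$. By the Borel--Cantelli lemma, almost every $G$ is excluded for finitely many $r$ only. For such a form and for $\lambda$ large, no admissible pair has a long $K$-chain of singular sites. This proves (i).\qed

\subsection{Rational lattices in the plane}

Let $d=2$ and $|n\omega|^2=\beta\Phi(n)$, where $\beta>0$ and $\Phi$ has integer coefficients. Let $\epsilon>0$ be small and $K=\rho^{1-3\epsilon}$.

If $f$ is a unit vector such that $\langle f,\omega_1\rangle/\langle f,\omega_2\rangle$ is a quadratic irrational, then $|\langle f,m\omega\rangle|\geq c/|m|$ for all $m\neq0$. Fix finitely many such vectors, with one in each arc of length $1/6$. A {\it window} is a disc of radius $\rho^{1-\epsilon}$ centred at one of the points $\sqrt Ef$.

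A long $K$-chain in $\cR$ passes within $CK$ of the centre of a window, and it also leaves this window. It therefore has at least $c\rho^{2\epsilon}$ distinct sites with momentum in the window. Thus (ii) is a consequence of the next lemma. Its proof uses a determinant argument of the kind found in \cite{BP}.

\begin{lemms}
For $\lambda$ large, a window contains the momenta of at most $\rho^\epsilon$ singular sites.
\end{lemms}
\begin{proof}
Let $n$ be such a site. Let $B$ be one of its boxes having an eigenvalue $E'$ within $\rho^{-27}$ of $E$. For $0<|m|\leq D$, we have
$$
\Delta_m:=|\xi_{n+m}|^2-E'=2\langle\xi_n,m\omega\rangle+O(D^2),\qquad|\Delta_m|\geq c\rho/D .
$$
So $H_{B\setminus\{n\}}(\xi)-E'$ can be inverted by a Neumann series. Eliminating from the eigenvalue equation all the components but the one at $n$, we get
$$
E'-|\xi_n|^2-v_0=-\sum_{m\in B-n,\ m\neq0}\frac{|v_m|^2}{\Delta_m}+O(D^2\rho^{-2}).
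$$
Now $|v_m|=|v_{-m}|$ and $\Delta_m^{-1}+\Delta_{-m}^{-1}=O(D^4\rho^{-2})$. Hence
$$
\big||\xi_n|^2+v_0-E\big|\leq\rho^{\epsilon-2}.
$$

Fix one of the sites $n$ under consideration, and write the others as $n+m$. Then $|m|\leq C\rho^{1-\epsilon}$ and
\begin{equation}\label{circle}
|\beta\Phi(m)+2\langle\xi_n,m\omega\rangle|\leq2\rho^{\epsilon-2}.
\end{equation}
If all these $m$ are multiples of one primitive vector, there are at most two sites. Otherwise a quadratic polynomial with leading coefficient at least $\beta$ would be $o(1)$ at three distinct integers, which is impossible by taking the second divided difference.

Assume now that two of the $m$ are independent. Consider the determinant of any three of the vectors $(m,\Phi(m))\in\Z^3$. By (\ref{circle}) and column operations, it is $O(\rho^{2-2\epsilon}\rho^{\epsilon-2})$, so it vanishes. All these vectors therefore lie in one plane, and
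$$
A\Phi(m)=A_1m_1+A_2m_2
$$
with integers $A\neq0$, $A_1$, $A_2$ which are $O(\rho^3)$ and do not depend on $m$. Completing the square gives $\Phi(A'm-m^0)=\Phi(m^0)$, where $A'\in\Z\setminus\{0\}$ and $m^0\in\Z^2$ are $O(\rho^3)$. It is classical that an integer $k\geq1$ has $O_\delta(k^\delta)$ representations by a fixed positive definite integral binary form, for every $\delta>0$. This proves the lemma.
\end{proof}

\subsection{Proof of proposition \ref{optimal}}

The operator $H$ is the sum of a Hill operator $H_1$ in the direction of $\omega_1$ and of the free operator in the orthogonal directions. If $N_1$ is the integrated density of states of $H_1$, then
\begin{equation}\label{conv}
N(\lambda)=c_d\int_{t\leq\lambda}(\lambda-t)^{(d-1)/2}dN_1(t),\qquad c_d>0 .
\end{equation}

We first bound the $n$-th gap of $H_1$ from below, for $n$ large. Its edges $E_\pm$ are the two eigenvalues within $M$ of $|\omega_1|^2n^2/4$ of the matrix
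$$
|\omega_1|^2(m-n/2)^2\delta_{mm'}+e^{-|m-m'|},\qquad m,m'\in\Z .
$$
By the min-max principle, one has an even and the other an odd eigenvector under $m\mapsto n-m$. Eliminating all the components but those at $0$ and $n$ gives
$$
E_\pm=\phi(E_\pm)\pm\psi(E_\pm),
$$
where $\phi$ and $\psi$ are the diagonal and off-diagonal entries of the reduced $2\times2$ matrix. The denominators in the Neumann series are $|\omega_1|^2m(m-n)+O(1)$, with $m\neq0,n$. They are at least $cn$ in modulus, so $\phi'=O(n^{-2})$. The sum of their inverse moduli is $O(n^{-1}\log n)$, and the product of the coefficients $e^{-|m-m'|}$ along any path from $0$ to $n$ is at most $e^{-n}$. So $\psi=e^{-n}(1+o(1))$. Hence $|E_+-E_-|\geq e^{-n}$.

Choose a closed interval $I$ of length $e^{-n}/3$ inside this gap, on which $\lfloor\kappa\sqrt\lambda\rfloor$ is constant. We differentiate $\overline\cE$ on $I$, $p+1$ times.
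\begin{itemize}
\item If $d$ is odd, $N$ is a polynomial of degree at most $p$ on $I$, by (\ref{conv}). By lemma \ref{coeff}, the derivative of the truncated series is equivalent to that of its first term, which is $c\lambda^{-1/2}$.
\item If $d$ is even, the truncated series is a polynomial of degree $p$. The derivative of $N$ is a nonzero constant times $\int_{t<\lambda}(\lambda-t)^{-3/2}dN_1(t)$.
\end{itemize}
In both cases $|\overline\cE^{(p+1)}|\geq c\lambda^{-3/2}$ on $I$. A finite difference of order $p+1$ then shows that $\sup_I|\overline\cE|\geq cn^{-3}e^{-(p+1)n}$. Since $\sqrt\lambda\sim|\omega_1|n/2$ on $I$, the proposition is proved.\qed

\section{Proof of theorem \ref{main1}}

We fix $x$ and study the function
$$
F(z)=\int\frac{d\mu_x(t)}{(t-z)^{p+1}},\qquad z\notin[-M,\infty).
$$
The integral converges by (\ref{weyl}), since $\alpha:=p+1-d/2$ equals $1/2$ or $1$. We compare $F$ with its analogue for the set $\Lambda$, which turns out to be a convergent series.

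\subsection{The truncated transform}

Let $\|w\|_s=\|(1+|n|)^sw\|$, and let $0\in B\subset\Z^\nu$. Assume that $\dist(z,[-M,\infty))\geq\eta$, with $0<\eta\leq1$. The iterated commutators of $H_B(\xi)$ with the coordinate functions of $\Z^\nu$ are bounded and do not depend on $\xi$. Hence $\|R_Bw\|_s\leq C_s\eta^{-s-1}\|w\|_s$ for every integer $s\geq0$.

Let $T$ be the multiplication by $1+|\xi_n|^2$. Then
$$
R_B=T^{-1}\big(1+(z+1-\one_Bv)R_B\big),\qquad\|T^{-1}w\|_s\leq C(1+|\xi|)^{-2}\|w\|_{s+2}.
$$
Using this $p+1$ times, we obtain, uniformly in $B$,
\begin{equation}\label{apriori}
\|R_B^{p+1}\delta_0\|_\nu\leq C\Big(\frac{1+|z|}\eta\Big)^C(1+|\xi|)^{-2p-2}.
\end{equation}
The norm $\|\cdot\|_\nu$ dominates that of $\ell^1$, and $2p+2\geq d+1$. So
$$
F_B(z)=(2\pi)^{-d}\int_{\R^d}\sum_{n\in B}e^{i\langle n\omega,x\rangle}\big(R_B^{p+1}\delta_0\big)_n\,d\xi
$$
is holomorphic in $\C\setminus[-M,\infty)$. For $\Re z<-M$, we have
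\begin{equation}\label{laplace}
F_B(z)=\frac1{p!}\int_0^\infty t^pe^{tz}\Theta_B(t,x)\,dt .
\end{equation}
By (\ref{weyl}) and analytic continuation, $F_{\Z^\nu}=F$.

For $B=\Lambda$, the functions $Q_\gamma$ in (\ref{heat}) are bounded by $\lambda/4$. Thus $\Theta_\Lambda=(4\pi t)^{-d/2}\sum_jh_j^\Lambda t^j$ for all $t>0$. By lemma \ref{coeff}, we may integrate (\ref{laplace}) term by term when $\Re z<-\lambda/3$:
\begin{equation}\label{series}
F_\Lambda(z)=\frac{(4\pi)^{-d/2}}{p!}\sum_{j\geq0}h_j^\Lambda\,\Gamma(j+\alpha)(-z)^{-j-\alpha}.
\end{equation}
This series converges for $|z|>\lambda/3$. Hence (\ref{series}) holds in the whole connected set $\{|z|>\lambda/3\}\setminus\R_+$. In particular, $|F_\Lambda(z)|\leq C$ for $|z|\geq\lambda/2$, however close $z$ is to the spectrum.

\subsection{Comparison of $F$ and $F_\Lambda$}

Let $\eta=e^{-c_2L}$, where the constant $c_2\in(0,1/2)$ is chosen below. Let $\mathcal C$ be the positively oriented boundary of the square with vertices $\pm\lambda\pm i\lambda$, from which the segment between $\lambda-i\eta$ and $\lambda+i\eta$ has been removed. The pair $(\xi,z)$ is admissible whenever $z$ is within $\eta/2$ of $\mathcal C$.

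For such $z$, put $u=R\delta_0$ and $u'=\one_{\Z^\nu\setminus\Lambda}u$. Restricting the equation for $u$ to $\Lambda$ gives
$$
R\delta_0-R_\Lambda\delta_0=u'-R_\Lambda\one_\Lambda vu' .
$$
By confinement, this has norm at most $C\eta^{-1}e^{-L}$. Cauchy's inequality in $z$ then shows that $w=(R^{p+1}-R_\Lambda^{p+1})\delta_0$ satisfies $\|w\|\leq C\eta^{-p-1}e^{-L}$ on $\mathcal C$.

Let $\vartheta=1/(2d+4)$. By the inequalities of Cauchy--Schwarz and H\"older,
$$
\sum_n|w_n|\leq C\|w\|_{(1-\vartheta)\nu}\leq C\|w\|^\vartheta\|w\|_\nu^{1-\vartheta}.
$$
We bound the last factor by (\ref{apriori}). As $(2p+2)(1-\vartheta)>d$, we can integrate in $\xi$. If $c_2$ is small enough, we get
\begin{equation}\label{compare}
|F-F_\Lambda|\leq(\lambda/\eta)^Ce^{-\vartheta L}\leq\lambda^C\eta\qquad\text{on }\mathcal C .
\end{equation}
In particular, $|F|\leq\lambda^C$ on $\mathcal C$.

\subsection{End of the proof}

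We recover $e$ from $F$ by Pleijel's method \cite{Pl}. For $t\geq-M$, the function $(z-\lambda)^p(z-t)^{-p-1}$ has residue $1$ at $z=t$. Close $\mathcal C$ by a half circle of radius $\eta$ centred at $\lambda$, to the right if $t\leq\lambda$ and to the left if $t>\lambda$. On this half circle, $|z-t|\geq|t-\lambda-i\eta|$. Therefore
\begin{equation}\label{pleijel}
\Big|\one_{t\leq\lambda}+\frac1{2\pi i}\int_{\mathcal C}\frac{(\lambda-z)^p}{(t-z)^{p+1}}\,dz\Big|\leq\Big(\frac\eta{|t-\lambda-i\eta|}\Big)^{p+1}.
\end{equation}
We integrate this against $\mu_x$. By (\ref{weyl}), the range $t>2\lambda$ contributes at most $C\eta$ to the right hand side. For the other range, let
$$
g(z)=\int_{t\leq2\lambda}\frac{d\mu_x(t)}{t-z}.
$$
On the segment from $\lambda+i$ to $\lambda+i\eta$, we have $g^{(p)}=p!F+O(1)=O(\lambda^C)$. At $\lambda+i$, the derivatives of $g$ of lower order are $O(\lambda^{d/2})$. Hence $|g(\lambda+i\eta)|\leq\lambda^C$, and
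$$
\int_{t\leq2\lambda}\frac{\eta^2\,d\mu_x(t)}{|t-\lambda-i\eta|^2}=\eta\,\Im g(\lambda+i\eta)\leq\lambda^C\eta .
$$
By the Cauchy--Schwarz inequality and (\ref{weyl}), the integral of the right hand side of (\ref{pleijel}) is at most $\lambda^C\sqrt\eta$. With (\ref{compare}), this gives
\begin{equation}\label{almost}
e(\lambda,x)=-\frac1{2\pi i}\int_{\mathcal C}(\lambda-z)^pF_\Lambda(z)\,dz+O(\lambda^C\sqrt\eta).
\end{equation}

Since $F_\Lambda$ is bounded, we may extend $\mathcal C$ to a loop $\mathcal C'$ from $\lambda+i0$ to $\lambda-i0$ at the cost of $O(\eta)$. For every $s\in\C$,
$$
-\frac1{2\pi i}\int_{\mathcal C'}(\lambda-z)^p(-z)^{-s}dz=\frac{p!\,\lambda^{p+1-s}}{\Gamma(s)\Gamma(p+2-s)} .
$$
Indeed, both sides are entire in $s$, and for $\Re s<1$ the loop collapses on $[0,\lambda]$ and gives Euler's beta integral. The series (\ref{series}) converges uniformly on $\mathcal C'$. Inserting it in (\ref{almost}) and taking $s=j+\alpha$, we obtain
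$$
e(\lambda,x)=\sum_{j\geq0}a_j^\Lambda(x)\lambda^{d/2-j}+O\big(\lambda^Ce^{-c_2L/2}\big).
$$
All the constants are independent of $x$. Lemma \ref{coeff} now gives the theorem.\qed

\end{document}
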